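\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Wick}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[An elementary approach to perturbation theory of $\Phi^4_2$]
{An elementary approach to perturbation theory of $\Phi^4_2$:
asymptoticity from the Dyson--Schwinger equations alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen, Zhu and Zhu proved by stochastic quantization that the perturbation
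series of every limit of the periodic lattice $\Phi^4_2$ model is asymptotic,
with a remainder bound valid at all couplings. We give a short proof based on
integration by parts on the finite lattice, Wick's theorem and H\"older's
inequality. The main step is a supremum bound on the Wick ordered correlation
functions, which we deduce from the Dyson--Schwinger equations themselves. The
resulting remainder estimate is pointwise, and its constant does not depend on
the coupling.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Correlation functions in quantum field theory are usually computed as power
series in a coupling constant. A basic test case for this practice is the
$\Phi^4_2$ model, the formal measure
\[
\mathrm{d}\nu\propto
\exp\Big(-\frac\lambda4\int_{\R^2}\Wick{\Phi(x)^4}\dif x\Big)\dif\mu ,
\]
where $\lambda>0$ and $\mu$ is the free field with covariance
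$C=\frac12(m-\Delta)^{-1}$, $m>0$. Its perturbation series diverges
\cite{Jaf65}. One therefore asks whether the series is \emph{asymptotic}, that
is, whether truncation at order $N$ leaves an error $O(\lambda^{N+1})$.

In dimension zero the answer takes one line. Let $s_n$ be the moments of the
probability measure proportional to $e^{-x^2-\lambda x^4/4}\dif x$ on $\R$.
Integration by parts gives
\begin{equation}\label{e:toy}
2s_n+\lambda s_{n+2}=(n-1)s_{n-2},\qquad n=2,4,\dots
\end{equation}
Solving for $s_n$ and iterating produces the series, with a remainder made of
higher moments. The same identity bounds these moments, because both terms on
the left are positive. The purpose of this paper is to show that integration by
parts can do both jobs on the plane as well.

Asymptoticity for $\Phi^4_2$ was first proved by Dimock \cite{Dim74}, using the
cluster expansion of Glimm, Jaffe and Spencer \cite{GJS74}. Borel summability
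followed in \cite{EMS75}. Bovier and Felder \cite{BF84} found a second proof by
extending the skeleton inequalities used in \cite{BFS83} to all orders. These
works assume that $\lambda$ is small. Shen, Zhu and Zhu \cite{SZZ} treated all
$\lambda>0$ and all limits of the periodic lattice measures. They generate the
series by integration by parts (the Dyson--Schwinger equations), in the spirit
of \cite{BFS83,BF84}. To bound the remainder they prove energy and Schauder
estimates for the stochastic quantization equation in weighted lattice Besov
spaces, cut each remainder graph into trees, and estimate the trees by
induction. We keep their first step, and replace the others by a single
estimate for finite dimensional integrals.

We use the setting of \cite{SZZ}. For $0<\eps\le1\le M$ with
$M/\eps\in\mathbb N$, let $\Lambda_{M,\eps}=\eps\Z^2/M\Z^2$. Let $\nabla_\eps$
and $\Delta_\eps$ be the nearest neighbor gradient and Laplacian, and let
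$C_{M,\eps}$ be the Green function of $2(m-\Delta_\eps)$ on $\Lambda_{M,\eps}$.
Consider the probability measure
\[
\mathrm{d}\nu_{M,\eps}\propto\exp\Big\{-\eps^2\sum_{\Lambda_{M,\eps}}
\Big[\frac\lambda4\Phi^4+\Big(m-\frac32\lambda C_{M,\eps}(0)\Big)\Phi^2
+|\nabla_\eps\Phi|^2\Big]\Big\}\prod_x\mathrm{d}\Phi(x),
\]
with $k$-point functions
$S^k_{\lambda,M,\eps}(x_1,\dots,x_k)=\int\Phi(x_1)\cdots\Phi(x_k)\dif\nu_{M,\eps}$.
Fix a real $w\in\cS(\R^2)$ with $\int w=1$, and extend lattice functions to
$\R^2$ by
\[
\cE^\eps f(x)=\sum_{y\in\eps\Z^2}w\Big(\frac{x-y}\eps\Big)f(y).
\]
The operator used in \cite{SZZ}, which comes from \cite{MP19}, is of this form.
We write $\cE_k^\eps=(\cE^\eps)^{\otimes k}$. A \emph{limit point} is a measure
$\nu$ on $\cS'(\R^2)$ to which $\nu_{M,\eps}\circ(\cE^\eps)^{-1}$ converges
weakly along some sequence $M\to\infty$, $\eps\to0$. Its $k$-point function is
the limit, along that sequence,
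\begin{equation}\label{e:defS}
\langle S^{\nu,k}_\lambda,\varphi\rangle
=\lim\,\langle\cE^\eps_kS^k_{\lambda,M,\eps},\varphi\rangle,
\qquad\varphi\in\cS(\R^{2k}).
\end{equation}

A \emph{Feynman integral of order $n$} is a function of $x_1,\dots,x_k$ of the
form $\int\prod_{\{u,v\}}C(x_u-x_v)$. The product runs over the edges of a
multigraph without self-loops that has $k$ external vertices of degree $1$ and
$n$ internal vertices of degree $4$, and the positions of the internal vertices
are integrated. A \emph{pairing} of a finite set is a possibly empty collection
of disjoint two-element subsets. We put
\begin{equation}\label{e:defD}
D^k(x_1,\dots,x_k)=\sum_{\pi}\prod_{\{i,j\}\in\pi}C(x_i-x_j),
\end{equation}
where $\pi$ runs over the pairings of $\{1,\dots,k\}$. Finally,
$\bC^\alpha(\rho)$ is the Besov--H\"older space with norm
$\sup_{j\ge-1}2^{\alpha j}\|\rho\Delta_ju\|_\infty$, where $\Delta_j$ are the
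Littlewood--Paley blocks, and $\bC^\alpha=\bC^\alpha(1)$.

\begin{theorem}\label{th:main}
Let $\lambda>0$. The measures $\nu_{M,\eps}\circ(\cE^\eps)^{-1}$ are tight in
$\bC^{-\gamma}(\rho)$ for $\rho=(1+|x|^2)^{-\delta/2}$ and all
$\gamma,\delta>0$. For every limit point $\nu$, every $k\ge1$ and every
$N\ge0$, the limit \eqref{e:defS} exists and
\begin{equation}\label{e:main}
S^{\nu,k}_\lambda=\sum_{n=0}^N\frac{\lambda^n}{n!}F^k_n
+\lambda^{N+1}R^{\nu,k}_{N+1}
\qquad\text{in }\bC^{-\gamma}(\R^{2k})\text{ for all }\gamma>0.
\end{equation}
Here $F_n^k$ is a finite linear combination of Feynman integrals of order $n$,
independent of $\lambda$ and $\nu$. The remainder is a function, and
\begin{equation}\label{e:rem}
|R^{\nu,k}_{N+1}|\lesssim D^k\quad\text{a.e.},\qquad
\|R^{\nu,k}_{N+1}\|_{\bC^{-\gamma}}\lesssim1,
\end{equation}
with constants depending only on $k,N,m$ and, in the second bound, $\gamma$. In
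particular, for each $\varphi\in\cS(\R^{2k})$ we have
$|\langle R^{\nu,k}_{N+1},\varphi\rangle|\lesssim1$ uniformly in $\lambda$ and
$\nu$.
\end{theorem}

This contains \cite[Theorem 1.1]{SZZ} together with its complete version
\cite[Theorem 3.9, Proposition 3.10]{SZZ}. There the norm carries a decaying
weight and the bound is $1+\lambda^{4k+12(N+1)}$.

The proof works with the Wick ordered correlations
$G_n=\E\,\Wick{\Phi(x_1)\cdots\Phi(x_n)}$. For these the Dyson--Schwinger
equations read $G=e+\lambda TG$, where $e=(1,0,0,\dots)$ and $T$ is linear and
bounded in supremum norms. So the expansion is a Neumann series, and all that is
needed is a bound on $\|G_n\|_\infty$ that is uniform in the cutoffs. To see
where this comes from, suppose that $G_j$ has size $r^j$. Smoothing by the heat
semigroup for a time $t$ then changes $G_j$ by a relative amount $\lambda tr^2$.
For the smoothed field Wick ordering is a small correction, so we can use
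positivity as in \eqref{e:toy}, and we get $\lambda r^4\lesssim1/t$. With
$t=1/(\lambda r^3)$ the smoothing error is $1/r$, and the last inequality bounds
$r$. Theorem \ref{th:G} makes this precise.

Several ingredients are borrowed. The use of integration by parts to isolate the
local singularities of correlations goes back to Glimm and Jaffe \cite{GJ75},
\cite[Chapter 12]{GJ87}, who take their $\phi^j$ bounds as input. Supremum norm
estimates for Wick ordered correlations appear in \cite{FKSS} on the unit torus,
with Nelson's bound as input; see also \cite{CKRT}. Smoothing at a scale set by
the size of the solution is an idea of Moinat and Weber \cite{MW20} for the
dynamical model. Our choice of an extremal index resembles the doubling argument
of \cite{PQS07}, and Lemma \ref{lem:pos} is an inequality of
Stroock--Varopoulos type \cite{Var85}. What appears to be new is that the
Dyson--Schwinger equations, combined with positivity, supply their own a priori
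bound at every coupling.

As a by-product we recover the continuum statements of
\cite[Theorems 1.3 and 1.5]{SZZ} on short distance behavior. Let
$U^{\nu,4}_\lambda=S^{\nu,4}_\lambda-\sum S^{\nu,2}_\lambda\otimes S^{\nu,2}_\lambda$
be the connected $4$-point function, where the sum is over the three ways of
splitting four variables into two pairs.

\begin{theorem}\label{th:short}
For $0<\gamma<1$, uniformly in $\lambda>0$ and in the limit point $\nu$,
\begin{gather*}
\|S^{\nu,2}_\lambda-C\|_{\bC^{2-\gamma}}\lesssim\lambda^2,\qquad
\|U^{\nu,4}_\lambda\|_{\bC^{2-\gamma}}\lesssim\lambda+\lambda^4,\\
\Big\|U^{\nu,4}_\lambda+6\lambda\int\prod_{i=1}^4C(x_i-z)\dif z
\Big\|_{\bC^{2-\gamma}}\lesssim\lambda^2+\lambda^4 .
\end{gather*}
\end{theorem}

No earlier result about the $\Phi^4$ model is used. We quote only Wick's theorem
and textbook facts about Besov spaces on $\R^d$. The argument needs $C\in L^q$
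for large $q$, so it does not apply in dimension three.

\section{Uniform estimates via Dyson--Schwinger equations}\label{sec:unif}

In this section and the next we drop the subscripts $M,\eps$. We write $\E$ for
expectation under $\nu_{M,\eps}$, which is invariant under translations and
under $\Phi\mapsto-\Phi$. We set $\int f=\eps^2\sum_\Lambda f$, and define
$\|f\|_q$ and $\langle f,g\rangle$ accordingly. Let
\[
A=2(m-\Delta_\eps),\qquad C=A^{-1},\qquad P_s=e^{-sA}.
\]
Convolution operators are identified with their kernels, and a superscript $(i)$
means that an operator acts on the $i$-th variable. The kernels $P_s$ and $C$
are even and nonnegative. By Lemma \ref{lem:heat}, for $1\le q<\infty$ with
conjugate exponent $q'$,
\begin{equation}\label{e:heat}
\|P_s\|_1\le1,\qquad\|P_s\|_{q'}\lesssim s^{-1/q},\qquad\|C\|_q\lesssim1,
\end{equation}
with constants depending only on $m$ and $q$.

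Write $\delta/\delta\Phi(z)=\eps^{-2}\partial/\partial\Phi(z)$. Wick ordering is
the linear map
$\exp(-\frac12\iint C(x-y)\frac{\delta^2}{\delta\Phi(x)\delta\Phi(y)})$ on
polynomials in $\Phi$. It commutes with derivatives, and
$\Wick{\Phi^3}=\Phi^3-3C(0)\Phi$. For any polynomial $F$, integration by parts in
the variable $\Phi(z)$ gives
\begin{equation}\label{e:ibp}
\E[A\Phi(z)\,F]+\lambda\,\E[\Wick{\Phi(z)^3}\,F]
=\E\Big[\frac{\delta F}{\delta\Phi(z)}\Big].
\end{equation}
We use Wick's theorem as the following polynomial identity
\cite[Theorem 3.15]{Jan97}. If finitely many linear forms
$\phi_i=\langle f_i,\Phi\rangle$ are divided into blocks $b$, then
\begin{equation}\label{e:wick}
\prod_b\Wick{\prod_{i\in b}\phi_i}
=\sum_\pi\prod_{\{i,j\}\in\pi}\langle f_i,Cf_j\rangle\;
\Wick{\prod_{i\text{ unpaired}}\phi_i}\;,
\end{equation}
where $\pi$ runs over the pairings with no pair inside a block.

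Define the symmetric functions
\[
G_0=1,\qquad G_n(x_1,\dots,x_n)=\E\,\Wick{\Phi(x_1)\cdots\Phi(x_n)}\,.
\]
They vanish for odd $n$. For a sequence $h=(h_n)_{n\ge0}$ of functions on
$\Lambda^n$, and for $n\ge1$, put
\[
(Hh)_n(x_1,\dots,x_n)=\sum_{\substack{J\subset\{2,\dots,n\}\\|J|\le3}}
\frac{3!}{(3-|J|)!}\prod_{i\in J}C(x_1-x_i)\;
h_{n+2-2|J|}\big(\underbrace{x_1,\dots,x_1}_{3-|J|},(x_i)_{i\ge2,\,i\notin J}\big).
\]
By H\"older's inequality and \eqref{e:heat}, a product of one, two or three
translates of $C$ is bounded in $L^q$. Hence, for every convolution kernel $u$
and every $q\in[1,\infty)$,
\begin{equation}\label{e:H}
\|u^{(1)}(Hh)_n\|_\infty\lesssim\|u\|_1\|h_{n+2}\|_\infty
+\|u\|_{q'}\sum_{j=1}^{\min(3,n-1)}n^j\|h_{n+2-2j}\|_\infty,
\end{equation}
again with a constant depending only on $m$ and $q$.

\begin{lemma}[Dyson--Schwinger equations]\label{lem:DS}
For $n\ge1$ we have $A^{(1)}G_n=-\lambda(HG)_n$.
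\end{lemma}

\begin{proof}
Let $F=\Wick{\Phi(x_2)\cdots\Phi(x_n)}$. By \eqref{e:wick},
\[
\Wick{\Phi(x_1)\cdots\Phi(x_n)}
=\Phi(x_1)F-\int C(x_1-z)\frac{\delta F}{\delta\Phi(z)}\dif z .
\]
Apply $A^{(1)}$ and take expectations. Then \eqref{e:ibp} gives
$A^{(1)}G_n=-\lambda\E[\Wick{\Phi(x_1)^3}\,F]$, and the last expectation equals
$(HG)_n$ by \eqref{e:wick}.
\end{proof}

\begin{lemma}[Positivity]\label{lem:pos}
For $f:\Lambda\to\R$, $s>0$ and even $d\ge4$,
\[
\langle Af,f^{d-3}\rangle\ge0,\qquad
\langle(1-P_s)f^3,f^{d-3}\rangle\le3\langle(1-P_s)f,f^{d-1}\rangle .
\]
\end{lemma}

\begin{proof}
The first inequality follows by summation by parts, since $a\mapsto a^{d-3}$ is
odd and increasing. For the second, write
\[
\langle(1-P_s)u,v\rangle=(1-\|P_s\|_1)\langle u,v\rangle
+\frac12\iint P_s(x-y)(u(x)-u(y))(v(x)-v(y))\dif x\dif y .
\]
The first term takes the same nonnegative value for $(u,v)=(f^3,f^{d-3})$ and
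for $(u,v)=(f,f^{d-1})$. To compare the second terms, note that for $a<b$
H\"older's inequality on $[a,b]$ gives
$\int_a^by^2\int_a^by^{d-4}\le(b-a)\int_a^by^{d-2}$. Therefore
$(b^3-a^3)(b^{d-3}-a^{d-3})\le3(b-a)(b^{d-1}-a^{d-1})$.
\end{proof}

The next bound is the main step of the paper.

\begin{theorem}\label{th:G}
For every $\theta\in(0,1]$ there is $K=K(m,\theta)$ such that for all $M,\eps$,
all $\lambda>0$ and all $n\ge1$,
\[
\|G_n\|_\infty\le\big(K(1+\lambda)^\theta n^2\big)^n .
\]
\end{theorem}

\begin{proof}
Let $K\ge1$ and $L=K(1+\lambda)^\theta$, and suppose that
\[
B:=\sup_{n\ge1}\,(Ln^2)^{-n}\|G_n\|_\infty>1 .
\]
We derive a contradiction when $K$ is large. In this proof, implicit constants
depend only on $m$ and $\theta$. In particular they do not depend on $K$ or $n$.

\medskip\noindent\textbf{Step 1. Choice of the index and of the scale.}
On a fixed lattice, $\nu_{M,\eps}$ has a bounded density with respect to the
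Gaussian measure of covariance $C$. Under that Gaussian measure,
$\Wick{\Phi(x_1)\cdots\Phi(x_n)}$ has second moment at most $n!\,C(0)^n$. So
$(Ln^2)^{-n}\|G_n\|_\infty\to0$ as $n\to\infty$. Hence $B$ is finite and is
attained at some even $n\ge2$, which we now fix.

Put $r=Ln^2$. Since $B>1$, and since $(j/n)^{2j}\le(1+4/n)^{2n+8}\lesssim1$ for
$1\le j\le n+4$, we have
\begin{equation}\label{e:size}
\|G_n\|_\infty=Br^n,\qquad\|G_j\|_\infty\lesssim Br^j\quad(0\le j\le n+4).
\end{equation}
Set
\[
t=\frac1{\lambda r^3},\qquad q=3+\frac1\theta,\qquad
P=P_t,\qquad\Psi=P\Phi,\qquad\psi=\Psi(0).
\]
Since $\lambda\le r^{1/\theta}$ and $n\ge2$,
\begin{equation}\label{e:par}
t^{-1/q}\le r,\qquad n+2\le n^2\le r/K .
\end{equation}

\medskip\noindent\textbf{Step 2. Smoothing and removal of the Wick ordering.}
Let $1\le d\le n+2$. Write $X\approx Y$ if $|X-Y|\lesssim Br^d/K$ uniformly in
all lattice variables. We claim that
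\begin{align}
\Big(\prod_{i\in I}P^{(i)}\Big)G_d&\approx G_d
&&\text{for all }I\subset\{1,\dots,d\},\label{e:a}\\
\E[\Psi(x_1)\cdots\Psi(x_d)]&\approx G_d(x_1,\dots,x_d),\label{e:b}\\
\E[\Wick{\Phi(z)^3}\,\psi^{d-3}]&\approx G_d(z,z,z,0,\dots,0)
&&\text{if }d\ge4.\label{e:c}
\end{align}

By Lemma \ref{lem:DS}, $(1-P^{(1)})G_d=-\lambda\int_0^tP_s^{(1)}(HG)_d\dif s$.
We apply \eqref{e:H} with $u=P_s$, and then use \eqref{e:heat}, \eqref{e:size}
and \eqref{e:par}. Since $d\le r$, this gives
\[
\|(1-P^{(1)})G_d\|_\infty
\lesssim\lambda\int_0^t\big(Br^{d+2}+s^{-1/q}Br^{d+1}\big)\dif s
\lesssim\lambda tBr^{d+2}=Br^{d-1}.
\]
By symmetry the same holds in each variable. As $P$ contracts the supremum norm
and $d\le r/K$, a telescoping sum gives \eqref{e:a}.

Now expand the left sides of \eqref{e:b} and \eqref{e:c} by \eqref{e:wick}. The
empty pairing contributes the left side of \eqref{e:a}, with $I=\{1,\dots,d\}$
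and $I=\{4,\dots,d\}$ respectively. Every pair contains a factor $\Psi$, so its
weight in \eqref{e:wick} is at most
\[
\|P*C\|_\infty\le\|P\|_{q'}\|C\|_q\le cr,\qquad c=c(m,\theta).
\]
There are at most $d^{2j}\le(4n^2)^j$ pairings with $j$ pairs. If $K\ge8c$, then
by \eqref{e:size} the nonempty pairings contribute at most a constant times
\[
\sum_{j\ge1}(4cn^2r)^jBr^{d-2j}\le Br^d\sum_{j\ge1}(4c/K)^j\lesssim Br^d/K .
\]
This proves \eqref{e:b} and \eqref{e:c}.

\medskip\noindent\textbf{Step 3. The smoothed field is small.}
Take $d=n+2$ and split
\begin{equation}\label{e:split}
\E\psi^d=\int P(z)\,\E[\Psi(z)^3\psi^{d-3}]\dif z
+\E\big[\big((1-P)\Psi^3\big)(0)\,\psi^{d-3}\big]=:I_1+I_2 .
\end{equation}

To bound $I_1$, take $F=\psi^{d-3}$ in \eqref{e:ibp} and integrate against
$P(z)\dif z$:
\[
\E[A\Psi(0)\,\psi^{d-3}]
+\lambda\int P(z)\,\E[\Wick{\Phi(z)^3}\,\psi^{d-3}]\dif z
=(d-3)\|P\|_2^2\,\E\psi^{d-4}.
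\]
By translation invariance the first term equals
$M^{-2}\E\langle A\Psi,\Psi^{d-3}\rangle$, which is nonnegative by Lemma
\ref{lem:pos}. On the right, $\|P\|_2^2\lesssim1/t$, and
$\E\psi^{d-4}\lesssim Br^{d-4}$ by \eqref{e:size} and \eqref{e:b} in degree $d-4$
(trivially if $d=4$). Together with \eqref{e:b} and \eqref{e:c}, this gives
\[
I_1\approx\int P(z)\,\E[\Wick{\Phi(z)^3}\,\psi^{d-3}]\dif z
\lesssim\frac{d}{\lambda t}Br^{d-4}=dBr^{d-1}\le Br^d/K .
\]

For $I_2$ we use translation invariance and the second inequality of Lemma
\ref{lem:pos}, then \eqref{e:b}, and then \eqref{e:a}:
\[
I_2\le3\,\E\big[\big((1-P)\Psi\big)(0)\,\psi^{d-1}\big]
\approx3\big((1-P^{(1)})G_d\big)(0,\dots,0)\approx0 .
\]
Hence \eqref{e:split} yields $\E\psi^{n+2}\lesssim Br^{n+2}/K$.

\medskip\noindent\textbf{Step 4. Conclusion.}
Recall that $B>1$, $K\ge1$ and $\frac12\le\frac n{n+2}<1$. By H\"older's
inequality, translation invariance and Step 3,
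\[
|\E[\Psi(x_1)\cdots\Psi(x_n)]|\le(\E\psi^{n+2})^{n/(n+2)}\lesssim Br^nK^{-1/2}.
\]
Now \eqref{e:b} with $d=n$ gives $Br^n=\|G_n\|_\infty\lesssim Br^nK^{-1/2}$. This
is impossible once $K$ exceeds a constant depending only on $m$ and $\theta$.
\end{proof}

\section{Iteration and graphs}\label{sec:iter}

Let $e=(1,0,0,\dots)$, and define two linear operators on sequences by
\begin{gather*}
(Th)_0=0,\qquad(Th)_n=-C^{(1)}(Hh)_n\quad(n\ge1),\\
(Wh)_k(x_1,\dots,x_k)=\sum_\pi\prod_{\{i,j\}\in\pi}C(x_i-x_j)\;
h_{k-2|\pi|}\big((x_i)_{i\text{ unpaired}}\big),
\end{gather*}
where $\pi$ runs over the pairings of $\{1,\dots,k\}$. Wick's theorem says that
$S^k_\lambda=(WG)_k$, and Lemma \ref{lem:DS} says that $G=e+\lambda TG$.
Iterating the second identity gives
\begin{equation}\label{e:neumann}
G=\sum_{n=0}^N\lambda^nT^ne+\lambda^{N+1}T^{N+1}G .
\end{equation}

\begin{lemma}\label{lem:iter}
For $N,j\ge0$ we have $\|(T^Ne)_j\|_\infty+\|(T^{N+1}G)_j\|_\infty\lesssim1$,
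with a constant depending only on $N$, $j$ and $m$.
\end{lemma}

\begin{proof}
By \eqref{e:H} with $u=C$ and $q=2$, we have
$\|(Th)_j\|_\infty\lesssim\max_{i\le j+2}\|h_i\|_\infty$. This bounds $T^Ne$.
Theorem \ref{th:G} with $\theta=1/i$ gives $\|G_i\|_\infty\lesssim1+\lambda$ for
each $i\ge1$, which bounds $T^{N+1}G$ when $\lambda\le1$. When $\lambda>1$, we
solve \eqref{e:neumann} for the remainder and get
\[
\|(T^{N+1}G)_j\|_\infty
\lesssim\lambda^{-N-1}\Big(1+\lambda+\sum_{n=0}^N\lambda^n\Big)\lesssim1 .
\qedhere
\]
\end{proof}

We now restore the subscripts, and set
\[
F^k_{n,M,\eps}=n!\,(WT^ne)_k,\qquad R^k_{N+1,M,\eps}=(WT^{N+1}G)_k .
\]
Let $D^k_{M,\eps}$ be given by \eqref{e:defD} with $C_{M,\eps}$ in place of $C$.
Applying $W$ to \eqref{e:neumann} and using Lemma \ref{lem:iter}, we obtain the
lattice form of the main theorem: uniformly in $M$, $\eps$ and $\lambda$,
\begin{equation}\label{e:lattice}
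S^k_{\lambda,M,\eps}=\sum_{n=0}^N\frac{\lambda^n}{n!}F^k_{n,M,\eps}
+\lambda^{N+1}R^k_{N+1,M,\eps},\qquad
|F^k_{n,M,\eps}|+|R^k_{N+1,M,\eps}|\lesssim D^k_{M,\eps}.
\end{equation}
In particular $F^k_{n,M,\eps}/n!$ is the $n$-th Taylor coefficient of
$S^k_{\lambda,M,\eps}$ at $\lambda=0$, so our coefficients are those of
\cite{SZZ}.

Graphs are needed only to describe these coefficients. We claim that $(T^ne)_k$
is a linear combination of lattice Feynman integrals of order $n$ in which no
edge joins two external vertices, with graphs and coefficients that do not depend
on $M,\eps$. This follows by induction on $n$. Indeed, the term of $T$ indexed by
$J$ merges $3-|J|$ external vertices into one new internal vertex, and joins that
vertex to $1+|J|$ new external vertices. The new vertex has degree $4$, and no
self-loop is created. The operator $W$ then adds the edges between external
vertices. For example, the only nonzero component of $Te$ is
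\begin{equation}\label{e:Te}
(Te)_4(x_1,\dots,x_4)=-6\int\prod_{i=1}^4C(x_i-z)\dif z,
\end{equation}
and $(T^2e)_2(x,y)=6\iint C(x-z)C(z-z')^3C(z'-y)\dif z\dif z'$ is the sunset
graph.

\section{Proof of Theorem \ref{th:main}}\label{sec:lim}

It remains to pass to the limit in \eqref{e:lattice}. From now on $C$ and $D^k$
are the continuum objects, and $T$ and $W$ are given by the formulas of Section
\ref{sec:iter} with the continuum $C$ and integration over $\R^2$. They act on
sequences of bounded Borel functions, and we define
\[
F^k_n=n!\,(WT^ne)_k .
\]
By the induction above, $F_n^k$ is a linear combination of Feynman integrals of
order $n$. It does not depend on $\lambda$ or $\nu$.

\subsection{Convergence of the coefficients}

Let $[x]=\eps\lfloor x/\eps\rfloor$, taken coordinatewise. For a function $u$ on
$\Lambda_{M,\eps}^k$, let $\bar u(x)=u([x])$ be the associated periodic step
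function on $\R^{2k}$. Lattice integrals then become integrals over
$Q_M=[-M/2,M/2)^2$. Let $\|\cdot\|_{L^p_\unif}$ be the supremum of the $L^p$
norms over all translates of the unit cube. In each term of \eqref{e:defD} the
factors depend on disjoint sets of variables. Since $M\ge1$, \eqref{e:heat}
therefore gives
\begin{equation}\label{e:Dunif}
\sup_{M,\eps}\|\bar D^k_{M,\eps}\|_{L^p_\unif}<\infty,\qquad1\le p<\infty .
\end{equation}

Step functions have the same limits as the extensions by $\cE^\eps_k$. Indeed,
for $\varphi\in\cS(\R^{2k})$ we have
$\langle\cE_k^\eps u,\varphi\rangle=\int\bar u\varphi_\eps$, where
$\varphi_\eps(x)=\int w^{\otimes k}(y)\varphi([x]+\eps y)\dif y$. The mean value
theorem gives
$|\varphi_\eps(x)-\varphi(x)|\lesssim_\varphi\eps(1+|x|)^{-2k-1}$, so
\begin{equation}\label{e:ext}
|\langle\cE^\eps_ku-\bar u,\varphi\rangle|
\lesssim_\varphi\eps\,\|\bar u\|_{L^1_\unif}.
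\end{equation}

\begin{lemma}\label{lem:conv}
As $M\to\infty$ and $\eps\to0$, we have $\bar F^k_{n,M,\eps}\to F^k_n$ and
$\bar D^k_{M,\eps}\to D^k$ in $L^1_\loc(\R^{2k})$.
\end{lemma}

\begin{proof}
Say that $h_{M,\eps}\to h$ if each component of $\bar h_{M,\eps}$ is uniformly
bounded and converges at every point to the corresponding component of $h$. We
claim that in this case $T_{M,\eps}h_{M,\eps}\to Th$. At a fixed point
$(x_1,\dots,x_n)$, the term indexed by $J$ is a constant times
\[
\int_{\R^2}\Big(\prod_{i\in J\cup\{1\}}\mathbf 1_{Q_M}(z)\,C_{M,\eps}([x_i]-[z])\Big)\,
\bar h_{M,\eps}\big(z,\dots,z,(x_i)_{i\ge2,\,i\notin J}\big)\dif z .
\]
By Lemma \ref{lem:heat} and H\"older's inequality, the product is uniformly
bounded in $L^1(\mathrm{d}z)$ and converges there to $\prod_iC(x_i-z)$. The last
factor converges boundedly. This proves the claim, and by induction
$T^n_{M,\eps}e\to T^ne$.

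Lemma \ref{lem:heat} and dominated convergence in $x$ also show that
$C_{M,\eps}([x]-[y])\to C(x-y)$ in $L^1_\loc(\R^4)$. The factors in each term of
$W$ and of $D^k$ depend on disjoint sets of variables, so the lemma follows.
\end{proof}

\subsection{Tightness}

By \eqref{e:lattice} with $N=0$,
\begin{equation}\label{e:Sbound}
|S^k_{\lambda,M,\eps}|\lesssim(1+\lambda)D^k_{M,\eps}.
\end{equation}
Let $\chi_j$ be the kernel of $\Delta_j$. Then
$\Delta_j\cE^\eps\Phi(x)=\langle f,\Phi\rangle$, where $f$ is the
$M$-periodization of the lattice function
$y\mapsto(\chi_j*\eps^{-2}w(\cdot/\eps))(x-y)$. Since $w$ is a Schwartz function
and $\chi_j$ is a rescaled one, $\|f\|_1\lesssim1$ and $\|f\|_\infty\lesssim4^j$.
For even $k$ it follows that
\[
\langle|f|,C_{M,\eps}*|f|\rangle\le\|f\|_1\|f\|_{k'}\|C_{M,\eps}\|_k\lesssim4^{j/k}.
\]
A pairing of $k$ points has at most $k/2$ pairs, so \eqref{e:Sbound} gives
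$\E|\Delta_j\cE^\eps\Phi(x)|^k\lesssim(1+\lambda)2^j$. Choose $k$ so large that
$\rho^{k/2}$ is integrable and $4/k<\gamma$. Then
\[
\E\|\cE^\eps\Phi\|^k_{B^{-2/k}_{k,k}(\rho^{1/2})}
=\sum_{j\ge-1}2^{-2j}\int\rho^{k/2}\,\E|\Delta_j\cE^\eps\Phi|^k\lesssim1+\lambda .
\]
On $\R^2$, the weighted Besov space $B^\alpha_{k,k}(\rho^{1/2})$ embeds compactly
into $\bC^\beta(\rho)$ when $\beta<\alpha-2/k$ \cite[Chapter 6]{Tri06}. This
proves tightness in $\bC^{-\gamma}(\rho)$.

\subsection{The limit of the remainder}

Let $\nu$ be a limit point, and take all limits along its sequence. By
\eqref{e:Dunif}--\eqref{e:Sbound}, for every $k$ and $\varphi\in\cS(\R^{2k})$,
\begin{equation}\label{e:equi}
\limsup|\langle\cE^\eps_kS^k_{\lambda,M,\eps},\varphi\rangle|
\lesssim(1+\lambda)\sup_x\,(1+|x|)^{2k+1}|\varphi(x)| .
\end{equation}
In particular, for $\varphi_i\in\cS(\R^2)$ the random variables
$\prod_{i\le k}\langle\cE^\eps\Phi,\varphi_i\rangle$ are bounded in $L^2$, so
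their expectations converge to the corresponding moment of $\nu$. Tensor products
span a dense subspace of $\cS(\R^{2k})$. Hence \eqref{e:equi} shows that the
limit \eqref{e:defS} exists for every $\varphi$, and by \eqref{e:ext} we also have
$\bar S^k_{\lambda,M,\eps}\to S^{\nu,k}_\lambda$ in $\cS'$.

A sequence that is bounded in $L^1_\unif$ and converges in $L^1_\loc$ also
converges when integrated against any bounded, rapidly decreasing function. So
\eqref{e:lattice}, \eqref{e:Dunif} and Lemma \ref{lem:conv} show that
$\bar R^k_{N+1,M,\eps}$ converges in $\cS'$. Its limit $R^{\nu,k}_{N+1}$
satisfies \eqref{e:main} in $\cS'$, and
\[
|\langle R^{\nu,k}_{N+1},\varphi\rangle|\lesssim\int D^k|\varphi|,
\]
with a constant depending only on $k,N,m$. By $L^1$--$L^\infty$ duality,
$R^{\nu,k}_{N+1}$ is a function and $|R^{\nu,k}_{N+1}|\lesssim D^k$ almost
everywhere. Likewise $|F_n^k|\lesssim D^k$.

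Finally, $D^k\in L^p_\unif$ for all $p<\infty$, by \eqref{e:Dunif} and Fatou's
lemma. For $u$ on $\R^{2k}$, H\"older's inequality on unit cubes gives
\begin{equation}\label{e:emb}
\|\Delta_ju\|_\infty
\le\|u\|_{L^p_\unif}\sum_{l\in\Z^{2k}}\|\chi_j\|_{L^{p'}(l+[0,1)^{2k})}
\lesssim2^{2kj/p}\|u\|_{L^p_\unif},
\end{equation}
where $\chi_j$ is now the kernel of $\Delta_j$ on $\R^{2k}$. Taking
$p>\max(1,2k/\gamma)$ shows that every term of \eqref{e:main} lies in
$\bC^{-\gamma}$, and gives the second bound in \eqref{e:rem}. This completes the
proof of Theorem \ref{th:main}. \qed

\section{Short distance behavior}\label{sec:short}

\begin{proof}[Proof of Theorem \ref{th:short}]
Let $n\in\{2,4\}$. On the lattice, put
\[
V_n=G_n-\lambda(Te)_n=\lambda^2(T^2G)_n .
\]
This function is symmetric by \eqref{e:Te}, and
$A^{(1)}V_n=-\lambda^2(HTG)_n$. Lemma \ref{lem:iter} gives
\[
\|V_n\|_\infty\lesssim\lambda^2,\qquad
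|A^{(1)}V_n|\lesssim\lambda^2\prod_{i=2}^n\big(1+C_{M,\eps}(x_1-x_i)\big).
\]
By symmetry and \eqref{e:heat}, the step function of $\sum_iA^{(i)}V_n$ is
therefore $O(\lambda^2)$ in $L^p_\unif$ for every $p<\infty$.

Pass to a subsequence along which $\bar V_n\to V_n^\nu$ weakly-$*$ in $L^\infty$.
Moving the lattice Laplacians onto a test function, we find
$\|(nm-\Delta)V^\nu_n\|_{L^p_\unif}\lesssim\lambda^2$ for $1<p<\infty$, where
$\Delta$ is the Laplacian on $\R^{2n}$. The operator $(nm-\Delta)^{-1}$ is bounded
from $\bC^{-\gamma}$ to $\bC^{2-\gamma}$, and the latter is the classical
H\"older space $C^{1,1-\gamma}$ \cite[Sections 2.3.8 and 2.5.7]{Tri83}. So
\eqref{e:emb} gives $\|V_n^\nu\|_{\bC^{2-\gamma}}\lesssim\lambda^2$. The same
argument applied to \eqref{e:Te} gives $(Te)_4\in\bC^{2-\gamma}$.

The Green functions converge in $L^1_\loc$, so the identity
$S_\lambda^k=(WG)_k$ passes to the limit for $k=2,4$. It yields
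\[
S^{\nu,2}_\lambda-C=V_2^\nu,\qquad
U^{\nu,4}_\lambda=\lambda(Te)_4+V^\nu_4-\sum V_2^\nu\otimes V_2^\nu .
\]
Since $C^{1,1-\gamma}$ is an algebra, the last sum has norm $O(\lambda^4)$, and
the three bounds follow. By translation invariance, the first bound may be read
on $\R^4$ or, in the difference variable, on $\R^2$.
\end{proof}

\appendix
\section{The discrete heat kernel}

We include the proof of the following standard facts. Here $P_s$ is the kernel of
$e^{-2s(m-\Delta_\eps)}$ on $\Lambda_{M,\eps}$.

\begin{lemma}\label{lem:heat}
The kernels $P_s$ and $C_{M,\eps}$ are even and nonnegative, and they satisfy
\eqref{e:heat} uniformly in $M$ and $\eps$. Moreover, for each $x\in\R^2$ and
$1\le p<\infty$,
\[
\mathbf 1_{Q_M}(z)\,C_{M,\eps}([x]-[z])\to C(x-z)
\quad\text{in }L^p(\R^2,\mathrm{d}z)\quad\text{as }M\to\infty,\ \eps\to0 .
\]
\end{lemma}

\begin{proof}
The operator $e^{2s\Delta_\eps}$ is the transition operator of a symmetric random
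walk. So $P_s$ is even and nonnegative, and $\|P_s\|_1=e^{-2ms}$. By Fourier
inversion,
\begin{equation}\label{e:fourier}
P_s(y)=\frac1{M^2}\sum_\xi e^{-2s(m+\omega(\xi))}e^{2\pi i\xi\cdot y},\qquad
\omega(\xi)=\frac4{\eps^2}\sum_{l=1}^2\sin^2(\pi\eps\xi_l)\ge16|\xi|^2,
\end{equation}
where $\xi$ runs over $M^{-1}\Z^2\cap[-\frac1{2\eps},\frac1{2\eps})^2$. Comparing
the sum with an integral gives
\[
\|P_s\|_\infty\le e^{-2ms}(M^{-1}+s^{-1/2})^2\lesssim e^{-ms}s^{-1}.
\]
By interpolation, $\|P_s\|_p\lesssim e^{-ms}s^{-1+1/p}$ for $1\le p\le\infty$.
For $p<\infty$ this is integrable in $s$. Since
$C_{M,\eps}=\int_0^\infty P_s\dif s$, we obtain $C_{M,\eps}\ge0$ and
\eqref{e:heat}.

Now fix $s$ and $x$. Formula \eqref{e:fourier} is a Riemann sum with a Gaussian
majorant. Hence $\mathbf 1_{Q_M}(z)P_s([x]-[z])$ converges for every $z$ to the
kernel of $e^{-2s(m-\Delta)}$ at $x-z$. Both functions are nonnegative with
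integral $e^{-2ms}$, so the convergence holds in $L^1$ by Scheff\'e's lemma. The
uniform bound on $\|P_s\|_\infty$ upgrades it to $L^p$. Integrating over $s$ and
using dominated convergence finishes the proof.
\end{proof}

\end{document}
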